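\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\vB}{\mathcal B}\newcommand{\vD}{\mathcal D}
\newcommand{\vE}{\mathcal E}\newcommand{\vF}{\mathcal F}
\newcommand{\vG}{\mathcal G}\newcommand{\vH}{\mathcal H}
\newcommand{\vL}{\mathcal L}\newcommand{\vM}{\mathcal M}
\newcommand{\vW}{\mathcal W}\newcommand{\vX}{\mathcal X}
\newcommand{\vY}{\mathcal Y}
\newcommand{\VL}{\mathcal V_{\mathrm L}}
\newcommand{\VS}{\mathcal V_{\mathrm S}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}\ }

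\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Scattering theory for long-range potentials in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the limiting absorption principle and the absence of singular
continuous spectrum for Schr\"odinger operators on $\R^d$, $d\ge2$, with
potential in a homogeneous Sobolev space $\dot W^{k,p}$, where $k\ge1$,
$1\le p\le2$ and $d<(k+2)p\le d+2$. No smallness and no rate of decay are
assumed. We also show that the limiting absorption principle can fail as soon as
$(k+2)p>d+2$. In dimensions $2$, $3$ and $4$ this determines the critical
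exponent $p$ for every order $k\ge1$. For this class, enlarged by all $C^1$
long-range potentials, we construct a stationary scattering theory with radiation
conditions, a unitary scattering matrix and generalized Fourier transforms. The
eikonal equation, on which the $C^2$ theory of Ito and Skibsted \cite{IS} rests,
is not used. Its place is taken by a quadratic inequality of Morawetz type for
the stress tensor of the Helmholtz equation.
\end{abstract}

\allowdisplaybreaks
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

Long-range scattering theory for the Schr\"odinger operator
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(\R^d),\ d\ge2,
\]
is traditionally developed under pointwise bounds
\begin{equation}\label{eq:pointwise}
|\partial^\alpha V(x)|\le C\langle x\rangle^{-\sigma-|\alpha|},\quad|\alpha|\le l,
\end{equation}
with $\sigma>0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Ito and Skibsted
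\cite{IS} asked for the least regularity that supports a stationary theory, and
they lowered $l$ to $2$. Here we take up the question for integral conditions on
the derivatives of $V$. Such conditions are translation invariant, and for them
we find a sharp threshold.

We write $D=-\i\nabla$, $\hat x=x/|x|$ and $\R_+=(0,\infty)$. Open balls are
denoted by $B(x,r)$, and $H^s$ is the usual Sobolev space. Inner products are
conjugate linear in the first entry. If $kp<d$ or $(k,p)=(d,1)$, let
$\dot W^{k,p}$ be the completion of $C_{\mathrm c}^\infty(\R^d)$ in the norm
$\|\nabla^k\cdot\|_{L^p}$. By the Sobolev inequality it is a subspace of
$L^{p^*}$, where $1/p^*=1/p-k/d$.

\begin{cond}\label{cond}
The potential $V$ is a finite sum of real, locally integrable functions $V'$,
each of one of the following types.
\begin{enumerate}[(a)]
\item $V'\in\dot W^{k,p}$ for some integer $k\ge1$ and some $p\in[1,2]$ with
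\begin{equation}\label{eq:kp}
d<(k+2)p\le d+2 .
\end{equation}
\item $V'\in C^1$ vanishes at infinity, and
$|\nabla V'|\le C\langle x\rangle^{-1-\sigma}$ for some $\sigma>0$.
\item $\langle x\rangle^{1+\sigma}V'\colon H^1\to H^{-1}$ is compact for some
$\sigma>0$.
\end{enumerate}
\end{cond}

By Section~\ref{sec:spaces} such a $V$ is compact from $H^1$ to $H^{-1}$. We
define $H$ as a form sum, and then $\sigma_{\mathrm{ess}}(H)=[0,\infty)$.

\begin{remarks}
\begin{enumerate}[1)]
\item Our subject is type (a). Types (b) and (c) are admitted so that the class
contains the potentials of \cite{IS}.
\item The first inequality in \eqref{eq:kp} only restricts local singularities.
The second concerns the behaviour at infinity. The borderline cases in low
dimensions are
\begin{align*}
d=2:&\quad\nabla V\in L^{4/3},\quad\nabla^2V\in L^1;\\
d=3:&\quad\nabla V\in L^{5/3},\quad\nabla^2V\in L^{5/4},\quad\nabla^3V\in L^1 .
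\end{align*}
In a borderline case $\langle x\rangle^{-\sigma}\in\dot W^{k,p}$ for all
$\sigma>2(d-k)/(d+2)$.
\item Type (a) implies no rate of decay. For instance, let $d=3$ and
$\varphi\in C^\infty_{\mathrm c}$. If the summands of
\[
V(x)=\sum_{j\ge1}j^{-1}2^{-2j/5}\varphi\bigl(2^{-j}(x-y_j)\bigr)
\]
have disjoint supports, then $V\in\dot W^{2,5/4}$, however fast $|y_j|$ grows.
The $j$th bump shifts the phase of a passing wave by about $j^{-1}2^{3j/5}$.
\end{enumerate}
\end{remarks}

Two methods are known to give the limiting absorption principle. The first, due
to Lavine \cite{La}, Ikebe--Sait\=o \cite{IkS} and Mourre \cite{Mo}, uses
multipliers centred at the origin. It covers \eqref{eq:pointwise} with $l=1$, but
it needs the force to decay in terms of $|x|$. The second, going back to Agmon
\cite{Ag}, perturbs the free resolvent. With the estimates of Kenig--Ruiz--Sogge
\cite{KRS} it led Goldberg--Schlag \cite{GS} and Ionescu--Schlag \cite{IoS} to
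translation invariant classes such as $L^{(d+1)/2}$. For that class Koch--Tataru
\cite{KT} excluded positive eigenvalues, and the exponent is sharp \cite{IJ,KT}.
The second method is by nature short-range. A potential of type (a) may change
phases by arbitrarily large amounts, or guide a narrow beam far beyond its
diffraction length, and it may do so anywhere in space. In general neither method
applies to it, and we know of no earlier result for this class.

\subsection{Main results}

\subsubsection{Limiting absorption principle}

Let $L^2_s=\langle x\rangle^{-s}\vH$, and let $1_j$ be the indicator function of
$\{2^j\le\langle x\rangle<2^{j+1}\}$. The Agmon--H\"ormander spaces $\vB$ and
$\vB^*$ are given by the norms
\[
\|\psi\|_{\vB}=\sum_{j\ge0}2^{j/2}\|1_j\psi\|,\qquad
\|u\|_{\vB^*}^2=\sup_{R\ge1}R^{-1}\int_{|x|<R}|u|^2\,\d x .
\]
The subspace $\vB_0^*$ consists of those $u$ for which the last average tends to
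$0$ as $R\to\infty$, and $u\equiv v$ means $u-v\in\vB_0^*$. For $\lambda>0$ we
set $\kappa=\sqrt{2\lambda}$ and
\[
\vE_\lambda=\{\phi\in\vB^*\cap H^1_{\mathrm{loc}}\mid(H-\lambda)\phi=0\}.
\]
Let $R(z)=(H-z)^{-1}$, and let $\Lambda$ be $\R_+$ with the eigenvalues of $H$
removed. For an interval $I$ put
$I_\pm=\{\lambda\pm\i\Gamma\mid\lambda\in I,\ 0<\Gamma<1\}$.

\begin{thm}\label{thm:lap}
Suppose Condition~\ref{cond}.
\begin{enumerate}[(1)]
\item The singular continuous spectrum of $H$ is empty. The positive eigenvalues
have finite multiplicity and do not accumulate in $\R_+$. For $\lambda>0$ one has
$\vE_\lambda\cap\vB_0^*\subseteq L^2_s$ for all $s$.
\item For any compact interval $I\subset\Lambda$
\[
\sup_{z\in I_\pm}\|R(z)\|_{\vL(\vB,\vB^*)}<\infty .
\]
If $d\le4$, the same bound holds in $\vL(L^{q'},L^q)$ with $q=2(d+2)/(d-1)$. The
limits $R(\lambda\pm\i0)$ exist and are continuous in $\lambda\in\Lambda$, both
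as forms on $\vB$ and in the norm of $\vL(L^2_s,L^2_{-s})$ for $s>1/2$.
\item For $\lambda\in\Lambda$ and $\psi\in\vB$ the function
$u=R(\lambda\pm\i0)\psi$ is the only solution in $\vB^*\cap H^1_{\mathrm{loc}}$
of $(H-\lambda)u=\psi$ that obeys the radiation condition
\begin{equation}\label{eq:rad}
(D\mp\kappa\hat x)u\in\vB_0^* .
\end{equation}
\end{enumerate}
\end{thm}

\subsubsection{Optimality}

\begin{thm}\label{thm:sharp}
For every $d\ge2$ there is a real $V=\sum_jV_j\in C^\infty(\R^d)$, vanishing at
infinity and with $V_j\in C_{\mathrm c}^\infty$, such that:
\begin{enumerate}[(1)]
\item $\sum_j\|\nabla^kV_j\|_{L^p}<\infty$ for all $k\ge0$ and $p\in[1,\infty)$
with $(k+2)p>d+2$.
\item For every $s>0$ and every non-empty open interval $I\subset\R_+$
\[
\sup_{z\in I_+}\|R(z)\|_{\vL(L^2_s,L^2_{-s})}=\infty .
\]
\end{enumerate}
\end{thm}

Thus the upper bound in \eqref{eq:kp} cannot be relaxed for any $k$ or $d$. For
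$d\le4$ it already forces $p\le2$. In these dimensions the critical exponent for
the limiting absorption principle is therefore $p=(d+2)/(k+2)$, endpoint
included.

\subsubsection{Stationary scattering theory at fixed energy}

Without the bound \eqref{eq:pointwise} on second derivatives there may be
additional scattering channels \cite{Ya}, so a scalar WKB approximation cannot be
expected. We therefore let the operator itself define its asymptotic data.

\begin{defn}
For $\lambda\in\Lambda$ and $\psi\in\vB$ let $F^\pm(\lambda)\psi$ be the class of
$R(\lambda\pm\i0)\psi$ in $\vB^*/\vB_0^*$. The ranges
$\vG^\pm(\lambda)=F^\pm(\lambda)\vB$ are the spaces of \emph{outgoing and
incoming far fields}. We also put
$\delta(H-\lambda)=(2\pi\i)^{-1}\bigl(R(\lambda+\i0)-R(\lambda-\i0)\bigr)$.
\end{defn}

\begin{thm}\label{thm:stat}
Suppose Condition~\ref{cond}, and let $\lambda\in\Lambda$.
\begin{enumerate}[(1)]
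\item The spaces $\vG^\pm(\lambda)$ are Hilbert spaces with the inner product
\begin{equation}\label{eq:inner}
\langle u,v\rangle_{\vG}=\frac\kappa{2\pi}\lim_{R\to\infty}R^{-1}
\int_{|x|<R}\bar uv\,\d x,
\end{equation}
and $F^\pm(\lambda)^*F^\pm(\lambda)=\delta(H-\lambda)$.
\item The operator $\delta(H-\lambda)$ maps $\vB$ onto $\vE_\lambda$, and
$F^\pm(\lambda)^*\colon\vG^\pm(\lambda)\to\vE_\lambda\subseteq\vB^*$ are
isomorphisms.
\item Any one of $\phi\in\vE_\lambda$, $\xi_+\in\vG^+(\lambda)$ and
$\xi_-\in\vG^-(\lambda)$ can be completed in exactly one way to a triple with
$\phi\equiv\xi_+-\xi_-$. The resulting scattering matrix
$\mathsf S(\lambda)\colon\xi_-\mapsto\xi_+$ is unitary, and
$F^+(\lambda)=\mathsf S(\lambda)F^-(\lambda)$.
\item For $a\in C(\mathbb S^{d-1})$, multiplication by $a(\hat x)$ preserves
$\vG^\pm(\lambda)$. It is the zero operator only if $a=0$.
\end{enumerate}
\end{thm}

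\begin{remarks}
\begin{enumerate}[1)]
\item By (4) a far field has an angular distribution, which is a measure on
$\mathbb S^{d-1}$. The proof also shows that $\vG^\pm(\lambda)$ do not depend on
the terms of type (c) in $V$.
\item For the $C^2$ potentials of \cite{IS} the WKB approximation proved there
identifies $\vG^\pm(\lambda)$ with $L^2(\mathbb S^{d-1})$, and
$\mathsf S(\lambda)$ with the scattering matrix of that paper. See \cite{GY} for
smoother potentials.
\end{enumerate}
\end{remarks}

\subsubsection{Generalized Fourier transforms and time-dependent theory}

The sections $\lambda\mapsto F^\pm(\lambda)\psi$, $\psi\in\vB$, have continuous
inner products. Hence they define direct integrals
$\widetilde\vH^\pm=\int_\Lambda^\oplus\vG^\pm(\lambda)\,\d\lambda$. Let
$P_{\mathrm{ac}}$ project onto the absolutely continuous subspace
$\vH_{\mathrm{ac}}$ of $H$.

\begin{thm}\label{thm:time}
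Suppose Condition~\ref{cond}.
\begin{enumerate}[(1)]
\item The maps $P_{\mathrm{ac}}\psi\mapsto F^\pm(\cdot)\psi$ extend to unitary
operators $\vF^\pm\colon\vH_{\mathrm{ac}}\to\widetilde\vH^\pm$, which turn $H$
into multiplication by $\lambda$. The absolutely continuous part of $H$ is
unitarily equivalent to $-\frac12\Delta$.
\item For any $a\in C_{\mathrm c}^\infty(\R^d)$
\[
\slim_{t\to\pm\infty}\e^{\i tH}a(D)\e^{-\i tH}
=(\vF^\pm)^*a\bigl(\pm\sqrt{2\lambda}\,\hat x\bigr)\vF^\pm
\quad\text{on }\vH_{\mathrm{ac}} .
\]
\end{enumerate}
\end{thm}

Thus the asymptotic momenta exist, and the stationary theory computes their
distributions.

\subsubsection{A further perspective: What is left open}

For $d\ge5$ we do not treat the range $2<p\le(d+2)/(k+2)$. We do not exclude
positive eigenvalues, nor do we construct modified wave operators. Finally,
Theorem~\ref{thm:sharp} concerns resolvent bounds. It does not decide whether
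singular continuous spectrum can occur just above the threshold.

\subsection{Key bounds}

For $k=1,\dots,d-1$ let $p_k=\min\{2,(d+2)/(k+2)\}$, with dual exponent $p_k'$.
For $0<s<d$ the Riesz potential $|D|^{-s}$ is convolution with a positive
multiple of $|x|^{s-d}$. For functions $m,w\ge0$ we set
\begin{align*}
M(m)&=\sup_{y\in\R^d,\ R\ge1}R^{-1}\int_{B(y,R)}m\,\d x,\\
\|m\|_{\vM}&=M(m)+\sum_{k=1}^{d-1}\bigl\||D|^{1-k}m\bigr\|_{L^{p_k'}},\qquad
\|w\|_{\vW}=\sup_{\|m\|_{\vM}\le1}\int wm\,\d x .
\end{align*}
Fix a real $\zeta\in C_{\mathrm c}^\infty(B(0,1))$ with $\int\zeta^2=1$, and put
$\zeta_x=\zeta(\cdot-x)$. We measure local size by
$[u]_s(x)=\|\zeta_xu\|_{H^s}$, $s\in\{-1,0,1\}$, and by
$F^\sharp(x)=\sup_{B(x,1)}|F|$. Let
\[
\|u\|_{\vY}=\bigl\|[u]_1^2\bigr\|_{\vM}^{1/2},\qquad
\|U\|_{\mathrm L}=\|U\|_{L^\infty}+\|(\nabla U)^\sharp\|_{\vW},\qquad
H_U=-\tfrac12\Delta+U .
\]

\begin{thm}\label{thm:key}
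For any compact interval $I\subset\R_+$ there exist $\epsilon_0\in(0,1/4]$ and
$C>0$ such that for all real $U\in C^1$ with $\|U\|_{\mathrm L}\le\epsilon_0$,
all $\lambda\in I$ and all $u\in H^2$
\[
\|u\|_{\vY}^2\le C\int|(H_U-\lambda)u|\,\bigl(|u|+|\nabla u|\bigr)\,\d x .
\]
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item The norm $\|u\|_{\vY}^2$ controls the total force $\int|\nabla U||u|^2$.
The point of the proof is that the total force in turn controls $\|u\|^2_{\vY}$.
The phase of $u$ is never compared with that of a free wave.
\item The bound on $M(|u|^2)$ is a Morrey--Campanato estimate in the manner of
Perthame--Vega \cite{PeV}. The main step, Proposition~\ref{prop:inter}, is a
stationary analogue of the interaction Morawetz inequalities of
\cite{CKSTT,CGT,PlV}. The idea of projecting to a lower dimension comes from
Planchon--Vega \cite{PlV}. That of estimating the determinant of a tensor by its
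divergence comes from Serre \cite{Se}.
\item The exponent $2(d+2)/(d-1)$, and beams of width $w$ and length $w^3$, also
govern spectral cluster bounds for Lipschitz metrics \cite{SS,KST}.
\end{enumerate}
\end{remarks}

In Section~\ref{sec:spaces} we split $V$ into a small long-range part and a
compact part. Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}, and
Theorem~\ref{thm:lap} is deduced from it in Section~\ref{sec:lap}.
Sections~\ref{sec:stat}, \ref{sec:time} and \ref{sec:sharp} contain the proofs of
Theorems~\ref{thm:stat}, \ref{thm:time} and \ref{thm:sharp}, in this order.

\section{Decomposition of the potential}\label{sec:spaces}

\subsection{Function spaces}

Let $\vY=\{u\in H^1_{\mathrm{loc}}\mid\|u\|_{\vY}<\infty\}$. For $\psi\in H^{-1}$
put
\[
\|\psi\|_{\vX}=\sup\Bigl\{\int[\psi]_{-1}\,a\,\d x\Bigm|a\ge0,\
\|a^2\|_{\vM}\le1\Bigr\},
\]
and let $\vX$ be the closure of $C^\infty_{\mathrm c}$ in this norm. The norms
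used to measure $m$, $w$, $[u]_1$ and $[\psi]_{-1}$ are monotone and translation
invariant, and Fatou's lemma holds for them. In particular convolution with an
$L^1$ function is bounded in each of them. We use this without further comment.

From $u=\int\zeta_y^2u\,\d y$ we have, for $\chi\in C_{\mathrm c}^\infty(B(0,1))$,
\begin{equation}\label{eq:local}
\|\chi(\cdot-x)u\|_{H^s}\le C_\chi\bigl(1_{B(0,2)}*[u]_s\bigr)(x),\qquad
|\langle\psi,u\rangle|\le\int[\psi]_{-1}[u]_1\,\d x,
\end{equation}
and $\|[u]_s\|_{L^2}$ is equivalent to $\|u\|_{H^s}$. Since $(k-1)p_k<d$, the
norm $\|1_{B(0,2)}\|_{\vM}$ is finite. Hence
$\|[u]_s^2\|_{\vM}\le C\|u\|_{H^s}^2$. Together with the Cauchy--Schwarz
inequality on dyadic shells this gives the continuous embeddings
\begin{equation}\label{eq:emb}
\vB\subseteq\vX\subseteq H^{-1},\qquad H^1\subseteq\vY\subseteq\vB^* .
\end{equation}
Moreover $M(|u|^2+|\nabla u|^2)\le C\|u\|_{\vY}^2$ and
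$|\langle\psi,u\rangle|\le\|\psi\|_{\vX}\|u\|_{\vY}$. Compactly supported
elements of $H^{-1}$ belong to $\vX$. If $d\le4$, then $2p_1'=q$ and
$H^1\subseteq L^q$, so that
\begin{equation}\label{eq:embq}
L^{q'}\subseteq\vX,\qquad\vY\subseteq L^q .
\end{equation}

We write $u_j\rightharpoonup u$ if $(u_j)$ is bounded in $\vY$ and converges
weakly to $u$ in $H^1_{\mathrm{loc}}$. Then $u\in\vY$, and
$\langle\psi,u_j\rangle\to\langle\psi,u\rangle$ for all $\psi\in\vX$. Every
bounded sequence in $\vY$ has a subsequence converging in this sense.

\subsection{Long-range and short-range parts}

Let $\VL$ be the closure of the real $C^1_{\mathrm c}$ functions in
$\|\cdot\|_{\mathrm L}$. For real $Q\in L^1_{\mathrm{loc}}$ put
\[
Q^\flat(x)=\sup\bigl\{\|Qv\|_{H^{-1}}\bigm|v\in C_{\mathrm c}^\infty(B(x,1)),\
\|v\|_{H^1}\le1\bigr\},\qquad\|Q\|_{\mathrm S}=\|Q^\flat\|_{\vW}.
\]
Let $\VS$ consist of the $\|\cdot\|_{\mathrm S}$-limits of those $Q$ that have
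compact support and are compact from $H^1$ to $H^{-1}$. We have
$[Qu]_{-1}\le Q^\flat[u]_1$. Hence, by the Cauchy--Schwarz inequality, any
$Q\in\VS$ maps $\vY$ into $\vX$, and
\begin{equation}\label{eq:Q}
\|Qu\|_{\vX}\le\|Q\|_{\mathrm S}\|u\|_{\vY};\qquad
u_j\rightharpoonup u\ \Longrightarrow\ Qu_j\to Qu\text{ in }\vX .
\end{equation}
By \eqref{eq:emb} all elements of $\VL+\VS$ are compact from $H^1$ to $H^{-1}$.

\begin{lemma}\label{lem:dec}
Suppose Condition~\ref{cond}. For any $\epsilon>0$ one can write $V=U+Q$ with
$U\in\VL$, $\|U\|_{\mathrm L}\le\epsilon$ and $Q\in\VS$.
\end{lemma}

\begin{proof}
Real $C_{\mathrm c}^1$ functions belong to $\VS$, so it suffices to prove
$V\in\VL+\VS$. We have
$\|1_{\{|x|>R\}}\langle x\rangle^{-1-\sigma}\|_{\vW}\le CR^{-\sigma}$. Cutting
off at $|x|\sim R$ therefore shows that terms of type (b), which are
$O(\langle x\rangle^{-\sigma})$, lie in $\VL$, and that terms of type (c) lie in
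$\VS$.

For type (a) take a real $\eta\in C_{\mathrm c}^\infty(B(0,1))$ such that
convolution with $\eta$ fixes all polynomials of degree less than $k$. By density
it is enough to show that for real $V\in C_{\mathrm c}^\infty$
\[
\|\eta*V\|_{\mathrm L}+\|V-\eta*V\|_{\mathrm S}\le C\|\nabla^kV\|_{L^p}.
\]
The bound on $\|\eta*V\|_{L^\infty}$ follows from the Sobolev inequality. Next,
\[
(\nabla(\eta*V))^\sharp\le C1_{B(0,2)}*|\nabla V| .
\]
If $k<d$, the right-hand side is at most $C|D|^{1-k}h$ with
$h=1_{B(0,2)}*|\nabla^kV|$. Since $p\le p_k$, we obtain
\[
\||D|^{1-k}h\|_{\vW}\le\|h\|_{L^{p_k}}\le C\|\nabla^kV\|_{L^p}.
\]
If $k=d$, then $p=1$, and we use Maz'ya's trace inequality
\cite[Section~1.4]{Ma}. It states that for measures $\mu\ge0$ and
$f\in C_{\mathrm c}^\infty$
\[
\int|f|\,\d\mu\le C\Bigl(\sup_{y\in\R^d,\,r>0}r^{-1}\mu(B(y,r))\Bigr)
\|\nabla^{d-1}f\|_{L^1}.
\]
We apply it to $f=\nabla V$ and $\d\mu=(1_{B(0,2)}*m)\,\d x$, for which the
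supremum is at most $CM(m)$.

Finally let $Q=V-\eta*V$. As $(k+2)p>d$, the Poincar\'e--Sobolev inequality gives
an $r>d/2$ such that
\[
Q^\flat(x)\le C\|Q\|_{L^r(B(x,1))}\le C\|\nabla^kV\|_{L^p(B(x,2))}.
\]
The last function of $x$ is bounded in $L^p\cap L^\infty\subseteq L^{p_1}$ by
$C\|\nabla^kV\|_{L^p}$. It remains to note that
$\|w\|_{\vW}\le\|w\|_{L^{p_1}}$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $V=U+Q$ with $U\in\VL$ and $Q\in\VS$, and let $a\in C_{\mathrm c}^\infty$.
Then $[V,a(D)]$ maps $\vY$ into $\vX$ with norm at most
$C_a(\|U\|_{\mathrm L}+\|Q\|_{\mathrm S})$, and it has the convergence property
in \eqref{eq:Q}. Moreover there is $w\ge0$ with $\|w\|_{\vW}<\infty$ such that
\[
|\langle u,[V,a(D)]u\rangle|\le\int w[u]_1^2\,\d x,\quad u\in\vY .
\]
\end{lemma}

\begin{proof}
The operator $a(D)$ is convolution with a Schwartz function $\check a$, and
\[
|[U,a(D)]u|(x)\le\int|y\check a(y)|\int_0^1|\nabla U(x-ty)|\,|u(x-y)|\,\d t\,\d y .
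\]
Put $w_0=(\nabla U)^\sharp+Q^\flat$. Treating $Qa(D)$ and $a(D)Q$ separately, we
find a finite measure $\nu$, depending only on $a$, with
\[
\bigl[[V,a(D)]u\bigr]_{-1}(x)\le\int w_0(x-y')\,[u]_1(x-y)\,\d\nu(y,y').
\]
Both bounds follow by the Cauchy--Schwarz inequality, with $w$ a superposition of
translates of $w_0$. For compactly supported $U$ the remaining assertions follow
from \eqref{eq:Q}, and for general $U$ they follow by approximation.
\end{proof}

\section{Interaction bounds for the Helmholtz equation}\label{sec:key}

In this section we prove Theorem~\ref{thm:key}.

\subsection{Notation}

Fix $I$ and $\lambda\in I$, and put $\lambda_0=\min\{1,\min I\}$. Let
$\|U\|_{\mathrm L}\le\lambda_0/4$ and $u\in H^2$. Constants in this section do
not depend on $\lambda$, $U$ or $u$. We set
\begin{gather*}
g=(H_U-\lambda)u,\quad\rho=|u|^2,\quad J=\Im(\bar u\nabla u),\quad
e=\Re(\bar ug),\\
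P=\Re(\nabla u\otimes\nabla\bar u)\ge0,\qquad T=P-\tfrac14\nabla^2\rho .
\end{gather*}
Except for $g$, these functions are integrable. Substituting
$\Delta u=2(U-\lambda)u-2g$, we obtain the balance laws
\begin{subequations}
\begin{align}
|\nabla u|^2&=2(\lambda-U)\rho+\tfrac12\Delta\rho+2e,\label{eq:E}\\
\dv T&=-\rho\nabla U-2\Re(g\nabla\bar u)+\nabla e,\label{eq:Mom}\\
\dv J&=-2\Im(\bar ug).\label{eq:C}
\end{align}
\end{subequations}
We write $S:S'=\sum_{i,j}S_{ij}S'_{ij}$. For a smooth vector field $X$, bounded
together with its derivatives, \eqref{eq:Mom} gives
\begin{equation}\label{eq:V}
\int P:\nabla X=\tfrac14\int\rho\,\Delta\dv X
+\int X\cdot\bigl(\rho\nabla U+2\Re(g\nabla\bar u)\bigr)+\int e\dv X .
\end{equation}
Everything will be estimated by the finite quantity
\[
N=\|U\|_{\mathrm L}\|u\|_{\vY}^2+\int|g|\bigl(|u|+|\nabla u|\bigr)\,\d x .
\]
Since $\int|F|\rho\le\int F^\sharp[u]_1^2$ for any $F$, we have
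\begin{equation}\label{eq:force}
\sup_{y\in\R^d}\int|\nabla U(x+y)|\rho(x)\,\d x\le N .
\end{equation}

Fix a radial Schwartz function $G\ge0$, positive on the closed unit ball, whose
Fourier transform $\widehat G$ is supported in $\{|\xi|^2\le\lambda_0\}$. A tilde
denotes convolution with $G$. By \eqref{eq:Mom} and \eqref{eq:force}
\begin{equation}\label{eq:f}
f:=\dv\widetilde T\quad\text{satisfies}\quad\|f\|_{L^1}\le CN .
\end{equation}

\subsection{Classical Mechanics}

The following picture motivates the argument and is not used in it. For a
stationary ensemble $\mu(x,\xi)$ of classical particles in the plane, the stress
tensor is $T=\int\xi\otimes\xi\,\mu\,\d\xi$. Its determinant
\[
\det T(x)=\tfrac12\iint|\xi\wedge\xi'|^2\mu(x,\xi)\mu(x,\xi')\,\d\xi\,\d\xi'
\]
counts crossings of orbits, weighted by their angles. Two orbits that have
crossed can meet again only after being deflected by at least the crossing angle.
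So $\int\det T$ is controlled by the total force $\|\dv T\|_{L^1}$.

In Quantum Mechanics a beam of width $w$ contains directions spread over an angle
$1/w$. It therefore keeps crossing itself for as long as it stays narrow. This is
encoded in the term $-\frac14\nabla^2\rho$ of $T$, which contributes a multiple
of $\lambda\int|\nabla\rho|^2$ to $\int\det T$. In higher dimensions we apply
this observation to the projections onto all planes.

\subsection{Main propositions of the section}

\begin{proposition}\label{prop:morrey}
One has $M(\rho)\le CN$.
\end{proposition}

\begin{proposition}\label{prop:inter}
One has $\bigl\||D|^{2-d/2}\widetilde\rho\,\bigr\|_{L^2}\le CN$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:morrey}]
For $y\in\R^d$ and $R\ge1$ put $r=(R^2+|x-y|^2)^{1/2}$ and $h=R^2r^{-3}$. Then
\begin{equation}\label{eq:r}
|\nabla r|\le1,\quad\nabla^2r\ge h,\quad\Delta r\le d/R,\quad
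|\Delta^2r|+|\Delta h|\le Cr^{-3}.
\end{equation}
We integrate \eqref{eq:E} against $h$ and then use \eqref{eq:V} with
$X=\nabla r$. This yields
\[
\lambda\int h\rho\le\int h|\nabla u|^2+C\int r^{-3}\rho+2N
\le C\int r^{-3}\rho+CN .
\]
Let $M_0<\infty$ be defined like $M(\rho)$, with the supremum restricted to
$R\ge R_0$. For such $R$ we have $\int r^{-3}\rho\le CR^{-2}M_0$. Hence
$M_0\le CR_0^{-2}M_0+CN$, and $M_0\le CN$ for a large fixed $R_0$. Finally
$M(\rho)\le R_0M_0$.
\end{proof}

We shall combine Proposition~\ref{prop:morrey} with two standard kernel bounds.
Let $\Omega$ be smooth on $\R^d\setminus\{0\}$ and homogeneous. If its degree is
$-1$, then $\nabla^2G*\Omega=O(\langle x\rangle^{-3})$. If its degree is $n-d$
with $n>0$, and $\chi\in C_{\mathrm c}^\infty$, then the kernel of
$(\Omega\chi)(D)$ is $O(\langle x\rangle^{-n})$. Such kernels are handled by
\begin{equation}\label{eq:kernel}
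\bigl\|\langle\cdot\rangle^{-n}*\rho\bigr\|_{L^\infty}\le C_nM(\rho)\le CN,
\quad n>1 .
\end{equation}

\subsection{Upper and lower bounds for the determinant form}

Let $S\in L^1$ take values in the real symmetric matrices, and let $\widehat S$
have compact support. With $\omega=\xi/|\xi|$ we put
\[
S_\parallel=\omega\cdot\widehat S\omega,\qquad
S_\perp=\tr\widehat S-S_\parallel,\qquad
S_\times=\widehat S\omega-S_\parallel\omega,
\]
and define the \emph{determinant form}
\[
\vD(S)=\int|\xi|^{2-d}\Bigl(\Re\bigl(\overline{S_\parallel}S_\perp\bigr)
-|S_\times|^2\Bigr)\d\xi .
\]

\begin{lemma}\label{lem:lower}
If $S\ge0$, then $\vD(S)\ge0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a plane with orthonormal basis $e_1,e_2$. The $2\times2$ matrix
\[
S^\Pi_{ij}(y)=\int_{\Pi^\perp}e_i\cdot S(y+y')e_j\,\d y',\quad y\in\Pi,
\]
is non-negative. Its Fourier transform is the restriction of
$\widehat S_{ij}=e_i\cdot\widehat Se_j$ to $\Pi$. By Plancherel's theorem
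\[
0\le(2\pi)^2\int_\Pi\det S^\Pi\,\d y
=\int_\Pi\Bigl(\Re\bigl(\overline{\widehat S_{11}}\widehat S_{22}\bigr)
-|\widehat S_{12}|^2\Bigr)\d\xi .
\]
The last integrand is the sum of the determinants of the real and imaginary parts
of $(\widehat S_{ij})$, so it does not depend on the basis. At the point $\xi$ we
evaluate it in the basis $\omega,\nu$, where $\nu\in\Pi$ is a unit vector
orthogonal to $\omega$.

Now use polar coordinates in $\Pi$ and average over all rotations of $\Pi$. The
pair $(\omega,\pm\nu)$ becomes uniformly distributed among orthonormal pairs, and
planar measure becomes a positive multiple of $|\xi|^{2-d}\d\xi$. For fixed
$\omega$ the means of $\nu\cdot\widehat S\nu$ and $|\nu\cdot\widehat S\omega|^2$
are $S_\perp/(d-1)$ and $|S_\times|^2/(d-1)$. The average is thus a positive
multiple of $\vD(S)$.
\end{proof}

\begin{lemma}\label{lem:upper}
One has $|\vD(\widetilde T)|\le CN^2$.
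\end{lemma}

\begin{proof}
\textit{Step I.}\ Write $S=\widetilde T\in W^{1,1}\cap L^\infty$. Since
$|\widehat S\omega|^2=|S_\parallel|^2+|S_\times|^2$,
\[
\vD(S)=-\Re\int|\xi|^{-d}\,\overline{\widehat S\xi}\cdot
\bigl(\widehat S-\tr\widehat S\bigr)\xi\,\d\xi .
\]
Here $\i\widehat S\xi=\widehat f$. The locally integrable function
$|\xi|^{-d}\xi$ is a constant multiple of the Fourier transform of $|x|^{-2}x$.
Parseval's formula therefore gives $|\vD(S)|\le C\|f\|_{L^1}\|b\|_{L^\infty}$,
where
\[
b(y)=\int\bigl(S-\tr S\bigr)(y+x)\,\frac{x}{|x|^2}\,\d x .
\]
By \eqref{eq:f} it remains to prove $|v\cdot b(y)|\le CN$ for unit vectors $v$.
All the bounds used below are translation invariant, so we take $y=0$.

\step{II}
Consider the bounded vector fields $X_0=\hat x$ and $X_1=(v\cdot\hat x)\hat x$.
They belong to $W^{1,1}_{\mathrm{loc}}$ because $d\ge2$. With
$\pi_x=1-\hat x\otimes\hat x$ we have $\nabla X_0=|x|^{-1}\pi_x\ge0$ and
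\begin{align*}
|x|\,S:\nabla X_1&=v\cdot\pi_xS\hat x+(v\cdot\hat x)\tr(\pi_xS),\\
v\cdot(S-\tr S)\hat x&=v\cdot\pi_xS\hat x-(v\cdot\hat x)\tr(\pi_xS).
\end{align*}
Consequently
\begin{equation}\label{eq:b}
v\cdot b(0)=\int\widetilde T:\nabla X_1
-2\int(v\cdot\hat x)\,\widetilde T:\nabla X_0 .
\end{equation}
An integration by parts gives $|\int\widetilde T:\nabla X_j|\le\|f\|_{L^1}$ for
$j=0,1$.

For the last integral in \eqref{eq:b} we pass to $\widetilde P$ and back. If
$\Omega$ is a smooth matrix function, homogeneous of degree $-1$, then by
\eqref{eq:kernel}
\[
\Bigl|\int(\widetilde P-\widetilde T):\Omega\Bigr|
=\tfrac14\Bigl|\int(\nabla^2G*\rho):\Omega\Bigr|\le CN .
\]
Since $\widetilde P:\nabla X_0\ge0$, it follows that
\[
\Bigl|\int(v\cdot\hat x)\,\widetilde T:\nabla X_0\Bigr|
\le\int\widetilde P:\nabla X_0+CN\le\int\widetilde T:\nabla X_0+CN\le CN .
\qedhere
\]
\end{proof}

Fix a real radial $\varphi\in C_{\mathrm c}^\infty(\{1/2<|\xi|<2\})$ with
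$\sum_{j\ge0}\varphi(2^j\xi)^2=1$ for $0<|\xi|\le1$.

\begin{proof}[Proof of Proposition~\ref{prop:inter}]
\textit{Step I.}\ For real $\tau\in L^1$ put
\[
(\rho,\tau)_*=(2\pi)^{-d}\Re\int|\xi|^{4-d}\,\widehat G^2\,
\overline{\widehat\rho}\;\widehat\tau\,\d\xi .
\]
We have to bound the finite number $A^2=(\rho,\rho)_*$ by $CN^2$.

The tensors $\widetilde P$ and $\widetilde T$ have the same components $\perp$
and $\times$, while
$\widetilde P_\parallel=\widetilde T_\parallel-\frac14|\xi|^2\widehat G\widehat\rho$.
Hence Lemmas~\ref{lem:lower} and \ref{lem:upper} give
\[
\Re\int|\xi|^{4-d}\,\widehat G\,\overline{\widehat\rho}\;\widetilde T_\perp\,\d\xi
=4\vD(\widetilde T)-4\vD(\widetilde P)\le CN^2 .
\]
Next, $\widetilde T_\parallel=-\i|\xi|^{-2}\xi\cdot\widehat f$. The same integral
with $\widetilde T_\parallel$ in place of $\widetilde T_\perp$ is thus the
pairing of $f$ with the convolution of $\rho$ and a kernel of size
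$O(\langle x\rangle^{-3})$. By \eqref{eq:f} and \eqref{eq:kernel} it is at most
$CN^2$. Adding the two bounds, we get
\[
(\rho,\tr T)_*\le CN^2 .
\]

By \eqref{eq:E}, $\tr T=2\lambda\rho+\frac14\Delta\rho-2U\rho+2e$. We have
$|(\rho,e)_*|\le CN^2$ by \eqref{eq:kernel} with $n=4$, and $|\xi|^2\le\lambda$
on the support of $\widehat G$. Therefore
\begin{equation}\label{eq:A}
\tfrac74\lambda A^2\le2(\rho,U\rho)_*+CN^2 .
\end{equation}

\step{II}
Let $\Phi_j$ be the Fourier multiplier with symbol
$|2^j\xi|^{2-d/2}\varphi(2^j\xi)\widehat G(\xi)$. Then
\[
(\rho,\tau)_*=\sum_{j\ge0}2^{j(d-4)}\int(\Phi_j\rho)(\Phi_j\tau)\,\d x .
\]
The kernel $k_j$ of $\Phi_j$ is $O(2^{-jd}\langle2^{-j}x\rangle^{-d-2})$,
uniformly in $j$. By Proposition~\ref{prop:morrey} and \eqref{eq:force},
\begin{align*}
\|\Phi_j\rho\|_{L^\infty}&\le C2^{-j(d-1)}N,\\
\|\Phi_j(U\rho)-U\Phi_j\rho\|_{L^1}
&\le\iint|k_j(y)|\,|U(x+y)-U(x)|\rho(x)\,\d x\,\d y\le C2^jN .
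\end{align*}
Hence
\[
|(\rho,U\rho)_*|\le\|U\|_{L^\infty}A^2+CN^2\sum_{j\ge0}2^{-2j}.
\]
Since $\|U\|_{L^\infty}\le\lambda/4$, the assertion follows from \eqref{eq:A}.
\end{proof}

\subsection{Proof of the key bounds}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\textit{Step I.}\ We show $\|\widetilde\rho\|_{\vM}\le CN$. In view of
Proposition~\ref{prop:morrey}, only the Riesz potentials have to be estimated. If
$p_k=2$, then $k-1\le d/2-2$, and the bound follows from
Proposition~\ref{prop:inter} and Plancherel's theorem.

If $p_k<2$, then $d/2-2<k-1<d-1$, and we interpolate pointwise as in Hedberg
\cite{He}. Let $\rho_j$ have Fourier transform
$|2^j\xi|^{1-k}\varphi(2^j\xi)^2\widehat G\widehat\rho$, so that
$|D|^{1-k}\widetilde\rho=\sum_{j\ge0}2^{j(k-1)}\rho_j$. Put
$\Sigma=\sup_j2^{j(d/2-2)}|\rho_j|$. The two propositions give
\[
|\rho_j|\le C2^{-j(d-1)}N,\qquad
\|\Sigma\|_{L^2}^2\le\sum_j2^{j(d-4)}\|\rho_j\|_{L^2}^2\le CN^2 .
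\]
Summing two geometric series, we obtain
\[
|D|^{1-k}\widetilde\rho\le C\sum_j\min\bigl\{2^{j(k+1-d/2)}\Sigma,\
2^{-j(d-k)}N\bigr\}\le C\,\Sigma^\vartheta N^{1-\vartheta},
\]
where $\vartheta=2(d-k)/(d+2)=2/p_k'$. The $L^{p_k'}$ norm of the right-hand side
is at most $CN$.

\step{II}
By \eqref{eq:E}
\[
\|\nabla(\zeta_xu)\|^2=\int|\nabla\zeta_x|^2\rho
+2\int\zeta_x^2\bigl((\lambda-U)\rho+e\bigr).
\]
Thus $[u]_1^2\le C\widetilde\rho+C1_{B(0,1)}*|e|$, and Step~I gives
$\|u\|_{\vY}^2\le CN$. For small $\epsilon_0$ the first term of $N$ is absorbed
by the left-hand side.
\end{proof}

\section{Limiting absorption principle}\label{sec:lap}

From here until Section~\ref{sec:sharp} we only use that $V\in\VL+\VS$. We prove
Theorem~\ref{thm:lap} with sources in $\vX$ and bounds in $\vY$. This is stronger
by \eqref{eq:emb} and \eqref{eq:embq}. The passage from a priori bounds to the
theorem follows the classical scheme of \cite{Ag,Ho,IkS}.

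\subsection{Small long-range potentials}

Fix a compact interval $I\subset\R_+$ and $s\ge0$. For $R_0\ge1$ and
$\nu\in(0,1]$ we use the bounded weights
\[
\theta=\Bigl(\frac r{1+\nu r}\Bigr)^s,\qquad r=(R_0^2+|x|^2)^{1/2}.
\]
Uniformly in $R_0$ and $\nu$ they satisfy
$|\partial^\alpha\theta|\le C_\alpha\theta r^{-|\alpha|}$ and
$\theta(x)\le C\langle x-y\rangle^s\theta(y)$.

Let $\|U\|_{\mathrm L}\le\epsilon_0$, $R_U(z)=(H_U-z)^{-1}$ and $K=R_U(-1)$.
Conjugating by exponentials (the Combes--Thomas argument) gives
$\|\zeta_xK\zeta_y\|_{\vL(H^{-1},H^1)}\le C\e^{-2c|x-y|}$ for some $c>0$. Hence
$[\theta K\psi]_1\le C\e^{-c|\cdot|}*[\theta\psi]_{-1}$, and with
\eqref{eq:local} this yields
\begin{equation}\label{eq:K}
\begin{gathered}
\|\theta K\psi\|_{\vY}\le C\|\theta K\psi\|_{H^1}\le C\|\theta\psi\|_{\vX},\\
\int\theta^2|K\psi|\bigl(|v|+|\nabla v|\bigr)
\le C\|\theta\psi\|_{\vX}\|\theta v\|_{\vY}.
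\end{gathered}
\end{equation}

\begin{proposition}\label{prop:small}
There exist $\epsilon_1\in(0,\epsilon_0]$, $R_0\ge1$ and $C>0$, depending on $I$
and $s$, such that the following holds whenever $\|U\|_{\mathrm L}\le\epsilon_1$.
\begin{enumerate}[(1)]
\item $\|R_U(z)\psi\|_{\vY}\le C\|\psi\|_{\vX}$ for $z\in I_\pm$ and $\psi\in\vX$.
\item $\|\theta u\|_{\vY}\le C\|\theta(H_U-\lambda)u\|_{\vX}$ for $\lambda\in I$,
$\nu\in(0,1]$ and compactly supported $u\in H^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z=\lambda\pm\i\Gamma$. We have $R_U(z)\psi=K\psi+v$, where
$v=R_U(z)\psi'\in H^2$ and $\psi'=(1+z)K\psi$. Taking imaginary and real parts of
$\langle v,(H_U-z)v\rangle$ shows that
\begin{equation}\label{eq:Gamma}
\Gamma\|v\|_{H^1}^2\le C\int|\psi'||v| .
\end{equation}
As $(H_U-\lambda)v=\psi'\pm\i\Gamma v$, Theorem~\ref{thm:key} gives
$\|v\|_{\vY}^2\le C\int|\psi'|(|v|+|\nabla v|)$. Now use \eqref{eq:K} with
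$\theta=1$.

(2) We first prove that for $v\in H^2$ and $g=(H_U-\lambda)v$
\begin{equation}\label{eq:weighted}
\|\theta v\|_{\vY}^2\le CE,\qquad E=\int\theta^2|g|\bigl(|v|+|\nabla v|\bigr).
\end{equation}
For $s=0$ this is Theorem~\ref{thm:key}. For $s>0$ put
$\beta=\partial_r\log\theta=s/(r(1+\nu r))$. Then
$|\nabla\theta|+|\Delta\theta|\le C\beta\theta$, and Theorem~\ref{thm:key}
applied to $\theta v$ gives
\[
\|\theta v\|_{\vY}^2\le CE+C\int\beta\theta^2\bigl(|v|^2+|\nabla v|^2\bigr).
\]
The vector field $X=\theta^2\nabla r$ satisfies
\[
\nabla X=2\beta\theta^2\,\nabla r\otimes\nabla r
+\theta^2r^{-1}(1-\nabla r\otimes\nabla r)\ge\min\{2,1/s\}\beta\theta^2,
\]
and $|\Delta\dv X|+|\Delta(\beta\theta^2)|\le C\theta^2r^{-3}$. By \eqref{eq:V}
and \eqref{eq:E} for $v$,
\begin{align*}
\int\beta\theta^2\bigl(|v|^2+|\nabla v|^2\bigr)
&\le CE+C\int\bigl(|\nabla U|+r^{-3}\bigr)|\theta v|^2\\
&\le CE+C\bigl(\|U\|_{\mathrm L}+R_0^{-2}\bigr)\|\theta v\|_{\vY}^2 .
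\end{align*}
The constants do not depend on $R_0$ or $\nu$. This proves \eqref{eq:weighted}
for small $\epsilon_1$ and large $R_0$.

Given $u$, put $\psi=(H_U-\lambda)u$ and $v=u-K\psi=(1+\lambda)Ku\in H^2$. Then
$g=(1+\lambda)K\psi$, and the assertion follows from \eqref{eq:weighted} and
\eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:rad}
Let $\psi$ range over a compact subset of $\vX$, and $U$ over a compact subset of
$\VL$ on which $\|U\|_{\mathrm L}\le\epsilon_1$. Then, uniformly in $\psi$, $U$
and $z=\lambda\pm\i\Gamma\in I_\pm$,
\[
\lim_{R\to\infty}R^{-1}\int_{|x|<R}
\bigl|(D\mp\kappa\hat x)R_U(z)\psi\bigr|^2\,\d x=0 .
\]
\end{proposition}

\begin{proof}
By complex conjugation it suffices to treat the upper sign. By
Proposition~\ref{prop:small}~(1) we may fix $\psi\in C_{\mathrm c}^\infty$. We
use the notation of Section~\ref{sec:key} for $u=R_U(z)\psi$. Thus
$g=\psi+\i\Gamma u$ and $e=\Re(\bar u\psi)$. Both $\|u\|_{\vY}$ and, as in
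\eqref{eq:Gamma}, $\Gamma\|u\|_{H^1}^2$ are uniformly bounded.

Take $r$ and $h$ as in \eqref{eq:r} with $y=0$, and put $t=|x|/r$. Then
$\nabla r=t\hat x$ and $\nabla t=h\hat x$. Below, $o(1)$ denotes terms that tend
to zero uniformly as $R\to\infty$. We have $t\le\min\{1,|x|/R\}$, $h\le1/R$ and
$\int h\rho\le C$. Approximating $U$ by compactly supported functions, we see
that
\[
\int t|\nabla U|\rho+\int h|U|\rho+\Gamma\int t|U|\rho=o(1).
\]
Now we use \eqref{eq:V} with $X=\nabla r$, integrate \eqref{eq:C} against $t$,
and integrate \eqref{eq:E} against $h$ and $\Gamma t$. The results are
\begin{align*}
\int h|\nabla u|^2&\le2\Gamma\int t\,\hat x\cdot J+o(1),&
\int h\,\hat x\cdot J&=2\Gamma\int t\rho+o(1),\\
\int h|\nabla u|^2&=\kappa^2\int h\rho+o(1),&
\Gamma\int t|\nabla u|^2&=\kappa^2\Gamma\int t\rho+o(1).
\end{align*}
Since $2|J|\le\kappa\rho+\kappa^{-1}|\nabla u|^2$, they imply
$\int h|\nabla u|^2\le\kappa\int h\,\hat x\cdot J+o(1)$. Therefore
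\[
\int h|(D-\kappa\hat x)u|^2
=\int h\bigl(|\nabla u|^2+\kappa^2\rho-2\kappa\,\hat x\cdot J\bigr)\le o(1).
\]
Finally $h\ge2^{-3/2}R^{-1}$ for $|x|<R$.
\end{proof}

\subsection{General potentials}

We need a flux formula. Let $u,v\in\vY$, and suppose that $\psi=(H-\lambda)u$ and
$\varphi=(H-\lambda)v$ belong to $\vX$. With $\tau_R=\max\{0,1-|x|/R\}$ we have
\begin{equation}\label{eq:green}
\langle\psi,\tau_Rv\rangle-\langle\tau_Ru,\varphi\rangle
=\frac1{2R}\int_{|x|<R}\hat x\cdot\bigl(\bar u\nabla v-v\nabla\bar u\bigr)\d x .
\end{equation}
If $u$ and $v$ obey \eqref{eq:rad} with the same sign, letting $R\to\infty$ gives
\begin{equation}\label{eq:flux}
\langle\psi,v\rangle-\langle u,\varphi\rangle
=\pm\i\kappa\lim_{R\to\infty}R^{-1}\int_{|x|<R}\bar uv\,\d x .
\end{equation}
In particular the limit exists.

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
\textit{Step I.}\ We begin with the generalized eigenfunctions. Given a compact
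interval $I\subset\R_+$ and $s\ge0$, write $V=U+Q$ with
$\|U\|_{\mathrm L}\le\epsilon_1$. Split $Q=Q'+Q''$, where $Q'$ has compact
support and is compact from $H^1$ to $H^{-1}$, and $\|Q''\|_{\mathrm S}$ is
small. Let $\chi_R=\chi(\cdot/R)$, with $\chi\in C_{\mathrm c}^\infty(B(0,2))$
equal to $1$ on $B(0,1)$.

For $\lambda\in I$ and $\phi\in\vE_\lambda$ we apply
Proposition~\ref{prop:small}~(2) to $\chi_R\phi$. The term with $Q''$ is absorbed
by means of \eqref{eq:Q}. Since
$[\Delta,\chi_R]\phi=2\dv(\phi\nabla\chi_R)-\phi\Delta\chi_R$, we obtain for
large $R$
\begin{equation}\label{eq:apriori}
\|\theta\chi_R\phi\|_{\vY}\le C\|Q'\phi\|_{H^{-1}}
+C\nu^{-s}R^{-1/2}\|\phi\|_{L^2(B(0,2R))}.
\end{equation}
For $s=0$ this shows $\phi\in\vY$. By compactness,
$\|Q'\phi\|_{H^{-1}}\le\epsilon\|\phi\|_{\vY}+C_\epsilon\|\phi\|_{\vB^*}$ for
every $\epsilon>0$. Hence
\begin{equation}\label{eq:EY}
\|\phi\|_{\vY}\le C\|\phi\|_{\vB^*},\quad\phi\in\vE_\lambda .
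\end{equation}

If also $\phi\in\vB_0^*$, we let $R\to\infty$ and then $\nu\to0$ in
\eqref{eq:apriori}. This gives
\begin{equation}\label{eq:decay}
\|\langle x\rangle^s\phi\|_{\vB^*}\le C\|Q'\phi\|_{H^{-1}} .
\end{equation}
As $s$ is arbitrary, $\phi\in L^2_s$ for all $s$. By \eqref{eq:decay} with $s=1$,
the normalized eigenfunctions with eigenvalues in $I$ are bounded in
$H^1\cap L^2_{1/4}$. They thus form a precompact subset of $\vH$, and so they
span a finite-dimensional space.

If $\lambda\in\Lambda$ and $\phi\in\vE_\lambda$ obeys \eqref{eq:rad}, then
$\phi\in\vB_0^*$ by \eqref{eq:EY} and \eqref{eq:flux}, and therefore $\phi=0$.
This is the uniqueness in (3).

\step{II}
Now let $I\subset\Lambda$. We claim that
\begin{equation}\label{eq:XY}
\sup_{z\in I_\pm}\|R(z)\|_{\vL(\vX,\vY)}<\infty .
\end{equation}
Otherwise there are $z_j\in I_\pm$ and $\psi_j\to0$ in $\vX$ such that
$u_j=R(z_j)\psi_j$ has $\|u_j\|_{\vY}=1$. By \eqref{eq:emb}, $\Im z_j\to0$. Along
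a subsequence $z_j\to\lambda\in I$ and $u_j\rightharpoonup u\in\vE_\lambda$. We
have
\[
u_j=R_U(z_j)(\psi_j-Qu_j),
\]
and $\psi_j-Qu_j\to-Qu$ in $\vX$ by \eqref{eq:Q}. Proposition~\ref{prop:rad} and
weak lower semicontinuity show that $u$ obeys \eqref{eq:rad}. So $u=0$ by Step~I.
But then $\|u_j\|_{\vY}\to0$ by Proposition~\ref{prop:small}~(1), which is a
contradiction.

\step{III}
Let $I_\pm\ni z_j\to\lambda\in I$ and $\psi_j\to\psi$ in $\vX$. By the argument
of Step~II, every limit point of the bounded sequence $R(z_j)\psi_j$ solves
$(H-\lambda)u=\psi$ and obeys \eqref{eq:rad}. There is only one such solution,
which we call $R(\lambda\pm\i0)\psi$. Thus
\begin{equation}\label{eq:conv}
R(z_j)\psi_j\rightharpoonup R(\lambda\pm\i0)\psi .
\end{equation}
The embeddings $L^2_s\subset\vX$ and $\vY\subset L^2_{-s}$ are compact for
$s>1/2$, so the convergence also holds in the norm of $\vL(L^2_s,L^2_{-s})$.
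Since $z_j$ may approach $\lambda$ in any way, the boundary values are continuous.
This proves (2) and (3).

By (2) and Stone's formula the spectrum in $\Lambda$ is purely absolutely
continuous. The rest of the spectrum is countable, which completes (1).
\end{proof}

\section{Stationary scattering theory}\label{sec:stat}

We fix $\lambda\in\Lambda$ and drop it from the notation $F^\pm$ and $\vG^\pm$.

\begin{lemma}\label{lem:aD}
Let $u\in\vY$ obey \eqref{eq:rad}, and let $a\in C_{\mathrm c}^\infty(\R^d)$.
Then $a(D)u\equiv a(\pm\kappa\hat x)u$, and $a(D)u\in\vY$ also obeys
\eqref{eq:rad}.
\end{lemma}

\begin{proof}
Put $\xi=\pm\kappa\hat x$. Differentiating $\e^{-\i(1-t)\xi\cdot y}u(x-ty)$ in
$t$, we find
\[
|a(D)u(x)-a(\xi)u(x)|\le\int|y\check a(y)|\int_0^1
\bigl|(Du)(x-ty)-\xi\,u(x-ty)\bigr|\,\d t\,\d y .
\]
For fixed $t$ and $y$ the inner integrand, as a function of $x$, lies in
$\vB_0^*$ and has $\vB^*$ norm at most $C\|u\|_{\vY}$. The first claim follows by
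dominated convergence. Applying it also to the symbols $\xi_ja(\xi)$ gives the
second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
\textit{Step I.}\ We prove (1) and (2) by duality, in the spirit of
\cite{GY,IS}. By \eqref{eq:flux} the limit \eqref{eq:inner} exists on $\vG^\pm$,
and
\begin{equation}\label{eq:parseval}
\langle F^\pm\psi,F^\pm\varphi\rangle_{\vG}
=\langle\psi,\delta(H-\lambda)\varphi\rangle .
\end{equation}
Let $\overline\vG{}^\pm$ be the completion of $\vG^\pm$, and regard $F^\pm$ as a
bounded map $\vB\to\overline\vG{}^\pm$ with dense range. Its adjoint is
injective, and $(F^\pm)^*F^\pm=\delta(H-\lambda)$. By \eqref{eq:EY} the space
$\vE_\lambda$ is closed in $\vB^*$, so it contains the range of $(F^\pm)^*$.

Conversely let $\phi\in\vE_\lambda$. We use \eqref{eq:green} with
$u=R(\lambda\pm\i0)\psi$ and $v=\phi$. By \eqref{eq:rad} and \eqref{eq:EY} this
gives
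\[
|\langle\psi,\phi\rangle|\le C\|F^\pm\psi\|_{\vG}\|\phi\|_{\vB^*},\quad\psi\in\vB .
\]
Hence $\phi=(F^\pm)^*\xi$ for some $\xi$ with $\|\xi\|\le C\|\phi\|_{\vB^*}$. So
$(F^\pm)^*$ is an isomorphism onto $\vE_\lambda$. By the closed range theorem
$F^\pm$ is onto, that is, $\vG^\pm=\overline\vG{}^\pm$. It follows that
$\delta(H-\lambda)\vB=\vE_\lambda$.

\step{II}
We show that $\vG^+\cap\vG^-=\{0\}$. Let $u_\pm\in\vY$ obey \eqref{eq:rad} with
the respective signs, and let $u_+\equiv u_-$. For
$\chi\in C_{\mathrm c}^\infty(\R^d\setminus\{0\})$ we have
\[
-2\i\kappa R^{-1}\int\chi(x/R)|u_+|^2
=R^{-1}\int\chi(x/R)\,\hat x\cdot\nabla(\bar u_+u_-)+o(1).
\]
An integration by parts shows that the right-hand side tends to zero as
$R\to\infty$. Thus $u_+\in\vB_0^*$.

Now for $\psi\in\vB$ put $\phi=2\pi\i\,\delta(H-\lambda)\psi$ and
$\xi_\pm=F^\pm\psi$. Then $\phi\equiv\xi_+-\xi_-$. By Step~I the three maps
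$\psi\mapsto\phi,\xi_+,\xi_-$ are onto and have the same kernel, and
$\|\xi_+\|_{\vG}=\|\xi_-\|_{\vG}$. Since $\vG^+\cap\vG^-=\{0\}$, every triple
with $\phi\equiv\xi_+-\xi_-$ arises in this way. This proves (3).

\step{III}
On $\vG^\pm$ the norm \eqref{eq:inner} is equivalent to the quotient norm of
$\vB^*/\vB_0^*$, so $\vG^\pm$ is closed in the quotient. Moreover $\vB$ is dense
in $\vX$. By \eqref{eq:XY} and uniqueness, $\vG^\pm$ therefore consists of the
classes of all $u\in\vY$ that obey \eqref{eq:rad} and satisfy
$(H-\lambda)u\in\vX$. This description does not change if an element of $\VS$ is
added to $V$.

For such $u$ and $a\in C_{\mathrm c}^\infty(\R^d)$ we have, by
Lemma~\ref{lem:comm},
\[
(H-\lambda)a(D)u=a(D)(H-\lambda)u+[V,a(D)]u\in\vX .
\]
So by Lemma~\ref{lem:aD} the class of $a(\pm\kappa\hat x)u$ lies in $\vG^\pm$.
The invariance in (4) follows by uniform approximation. With
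$\psi=(H-\lambda)u$, formula \eqref{eq:flux} also gives
\begin{equation}\label{eq:angular}
\pm2\pi\i\,\langle u,a(\pm\kappa\hat x)u\rangle_{\vG}
=\langle\psi,a(D)u\rangle-\bigl\langle u,a(D)\psi+[V,a(D)]u\bigr\rangle .
\end{equation}

\step{IV}
It remains to show that $a(\pm\kappa\hat x)$ does not annihilate $\vG^\pm$ when
$0\le a\in C_{\mathrm c}^\infty$ is not identically zero on $\{|\xi|=\kappa\}$.
Choose $\psi\in C_{\mathrm c}^\infty$ with
\[
c=\bigl\langle\psi,a(D)\delta(-\tfrac12\Delta-\lambda)\psi\bigr\rangle>0 .
\]
Write $V=U_j+Q_j$ with $\|U_j\|_{\mathrm L}\to0$. For large $j$ the number
$\lambda$ is not an eigenvalue of $H_{U_j}$, by \eqref{eq:decay} with $Q'=0$. Put
$u_j=R_{U_j}(\lambda\pm\i0)\psi$. By Step~III its class lies in $\vG^\pm$.
Propositions~\ref{prop:small} and \ref{prop:rad} and uniqueness give
$u_j\rightharpoonup R_0(\lambda\pm\i0)\psi$. We apply \eqref{eq:angular} to
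$H_{U_j}$. The commutator term tends to zero by Lemma~\ref{lem:comm}, and hence
$\langle u_j,a(\pm\kappa\hat x)u_j\rangle_{\vG}\to c>0$.
\end{proof}

\section{Time-dependent scattering theory}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
\textit{Step I.}\ By Stone's formula and \eqref{eq:parseval}, for
$\psi,\varphi\in\vB$ and bounded Borel functions $f$,
\[
\langle\psi,f(H)P_{\mathrm{ac}}\varphi\rangle=\int_\Lambda f(\lambda)
\langle F^\pm(\lambda)\psi,F^\pm(\lambda)\varphi\rangle_{\vG}\,\d\lambda .
\]
Thus $f(H)P_{\mathrm{ac}}\psi\mapsto f(\cdot)F^\pm(\cdot)\psi$ extends to an
isometry $\vF^\pm$ on $\vH_{\mathrm{ac}}$, which intertwines $H$ with $\lambda$.
Its range is dense by the definition of $\widetilde\vH^\pm$. The fibres are
separable, and they are infinite-dimensional by Theorem~\ref{thm:stat}~(4). Since
the same is true for $-\frac12\Delta$, assertion (1) follows.

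\step{II}
We prove (2) for the upper sign, the other case being the same. Let $\psi$ be a
finite sum of vectors $\chi(H)\psi_0$ with $\chi\in C_{\mathrm c}^\infty(\Lambda)$
and $\psi_0\in L^2_1$. Such $\psi$ are dense in $\vH_{\mathrm{ac}}$. They lie in
$L^2_1\subset\vB$, because $[H,x]$ is $H$-bounded. Put $\psi_t=\e^{-\i tH}\psi$.

With $w$ from Lemma~\ref{lem:comm}, define $Z\colon\vY\to L^2(\R^d;H^1)$ by
$(Zu)(x)=w(x)^{1/2}\zeta_xu$. This operator is bounded. Its adjoint is bounded
into $\vX$, since
\[
[Z^*v]_{-1}\le C1_{B(0,2)}*\bigl(w^{1/2}\|v(\cdot)\|_{H^1}\bigr).
\]
By \eqref{eq:XY}, $ZR(z)Z^*$ is bounded on $I_\pm$ for compact intervals
$I\subset\Lambda$. Kato's local smoothness criterion
\cite[Theorem~XIII.30]{RS} now gives $\int\|Z\psi_t\|^2\,\d t<\infty$. As
\[
\bigl|\tfrac{\d}{\d t}\langle\psi_t,a(D)\psi_t\rangle\bigr|
=|\langle\psi_t,[V,a(D)]\psi_t\rangle|\le\|Z\psi_t\|^2,
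\]
the expectation $\langle\psi_t,a(D)\psi_t\rangle$ has a limit as $t\to\infty$.

\step{III}
We compute this limit as an Abel limit. Put $u_z=R(z)\psi$ for
$z=\lambda+\i\Gamma$. By Plancherel's theorem
\[
2\Gamma\int_0^\infty\e^{-2\Gamma t}\langle\psi_t,a(D)\psi_t\rangle\,\d t
=\frac\Gamma\pi\int_\R\langle u_z,a(D)u_z\rangle\,\d\lambda ,
\]
and a direct computation gives
\[
2\i\Gamma\langle u_z,a(D)u_z\rangle
=\langle\psi,a(D)u_z\rangle-\bigl\langle u_z,a(D)\psi+[V,a(D)]u_z\bigr\rangle .
\]
By \eqref{eq:conv}, Lemma~\ref{lem:comm} and \eqref{eq:angular}, for
$\lambda\in\Lambda$
\[
\lim_{\Gamma\to0_+}\frac\Gamma\pi\langle u_z,a(D)u_z\rangle
=\langle F^+(\lambda)\psi,a(\kappa\hat x)F^+(\lambda)\psi\rangle_{\vG}.
\]
The quantity $\Gamma\|u_z\|^2$ is bounded near the spectral support of $\psi$,
and it is $O(\Gamma\langle\lambda\rangle^{-2})$ elsewhere. By dominated
convergence, (2) holds in the sense of forms on $\vH_{\mathrm{ac}}$. Applying
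this to $|a|^2$ gives convergence of the norms, and hence strong convergence.
\end{proof}

\section{Optimality}\label{sec:sharp}

The counterexample is a sequence of ring-shaped waveguides of width $w$ and
radius $w^3$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textit{Step I.}\ Let $(\lambda_j)$ be a sequence in $\R_+$ that accumulates at
every point of $\R_+$. For integers $m_j\ge1$ define $R_j$, $w_j$ and $a_j$ by
\[
\frac{m_j^2-1/4}{2R_j^2}=\lambda_j,\qquad w_j=R_j^{1/3},\qquad
a_j=w_j^{-2}\log^4w_j .
\]
We choose the $m_j$ so large that $w_1$ is large, $R_{j+1}\ge8R_j$ and
$\lambda_j\le\log w_j$.

Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. For given $j$
put $y=(r-R_j,x_3,\dots,x_d)\in\R^{d-1}$. Fix
$\chi\in C_{\mathrm c}^\infty(\{|y|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for
$|y|\le1/2$, and set
\[
V_j=-a_j\chi(y/w_j),\qquad V=\sum_jV_j .
\]
The regions $\{|y|<4w_j\}$ are disjoint, and
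\[
\|\nabla^kV_j\|_{L^p}^p\le Ca_j^pw_j^{-kp}\,w_j^{d-1}R_j
=Cw_j^{d+2-(k+2)p}\log^{4p}w_j .
\]
Since $w_{j+1}\ge2w_j$, this proves (1).

\step{II}
We fix $j$ and omit it. On functions $r^{-1/2}\e^{\i m\vartheta}f(y)$ supported
in $\{|y|<4w\}$, the operator $H$ acts on $f$ as $-\frac12\Delta_y+W$, where
\[
W=\lambda R^2r^{-2}-a\chi(y/w).
\]
In this region $|\lambda R^2r^{-2}-\lambda|\le C\lambda w^{-2}\le a/8$. Let $E$
be the lowest Dirichlet eigenvalue of $-\frac12\Delta_y+W$ in $\{|y|<4w\}$, with
real normalized eigenfunction $f$. A trial function supported in $\{|y|<w/2\}$
shows that
\[
\lambda-\tfrac98a\le E\le\lambda-\tfrac78a+Cw^{-2}\le\lambda-\tfrac34a .
\]
Hence $W-E\ge\frac58a$ for $|y|\ge w$, and $W-E\ge-a$ everywhere.

Put $\Phi=\sqrt a\,\max\{0,|y|-w\}$. The identity
\[
\tfrac12\int|\nabla(\e^\Phi f)|^2
+\int\bigl(W-E-\tfrac12|\nabla\Phi|^2\bigr)\e^{2\Phi}f^2=0
\]
gives
\[
\tfrac12\int|\nabla(\e^\Phi f)|^2+\tfrac a8\int_{|y|>w}\e^{2\Phi}f^2\le a .
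\]
The $H^1$ norm of $f$ on $\{2w<|y|<3w\}$ is therefore at most $C\epsilon$, where
$\epsilon=\e^{-w\sqrt a}=\e^{-\log^2w}$.

\step{III}
Cutting off $f$ in that shell, we obtain $\phi_j\in C_{\mathrm c}^\infty(B(0,2R_j))$
with $\|\phi_j\|=1$ and $\|(H-E_j)\phi_j\|\le C\epsilon_j$. Put
$z_j=E_j+\i\epsilon_j$ and $\psi_j=(H-z_j)\phi_j$. Then $\psi_j$ is supported in
$B(0,2R_j)$, $\|\psi_j\|\le C\epsilon_j$ and $\phi_j=R(z_j)\psi_j$. Consequently
\[
\|R(z_j)\|_{\vL(L^2_s,L^2_{-s})}\ge c_s\,w_j^{-6s}\,\e^{\log^2w_j}\to\infty .
\]
Since $E_j-\lambda_j\to0$, every non-empty open interval in $\R_+$ contains $E_j$
for infinitely many $j$. This proves (2).
\end{proof}

\end{document}
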